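# Outcome Logic: Completeness as a Corollary of Soundness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outcome Logic is a Hoare-style logic for programs whose branches carry weights from a partial semiring. Its central metatheorem, due to Zilberstein, states that one proof system is sound and relatively complete for every admissible choice of weights. The existing proof develops domain theory for program denotations and then calculates the strongest postcondition of each construct.

We prove the same theorem without either step. Soundness reduces to the laws of matrix multiplication and one linear equation. Completeness then follows from soundness: the rules lead from any singleton precondition to *some* singleton postcondition, and sound rules cannot reach the wrong one.

## 1 Introduction

Since Cook [1978], relative completeness of Hoare-style logics has usually been proved by describing the best postcondition, or precondition, of each construct and checking that the rules derive it. Zilberstein [2025] does this for Outcome Logic (OL), which covers deterministic, nondeterministic, probabilistic, and other weighted programs. He obtains, for all well-formed commands $C$ and all assertions $\varphi,\psi$,

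$$
\Omega\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle
\quad\Longleftrightarrow\quad
\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle ,
$$

where $\Omega$ contains the valid triples about atomic actions.

That proof has two substantial parts. The first treats loops through Scott continuity on function spaces and Kleene's fixed point theorem. The second calculates strongest postconditions, which need an existential quantifier for each choice, test, and loop. We show that both can be avoided, with the same hypotheses and the same inference rules. The paper is organized as follows.

- We outline the argument (Section 2).
- We read denotations as matrices, so that one short lemma gives both the existence and the unrolling of loops (Section 3).
- We prove soundness and deduce completeness from it, without calculating the semantics of any compound command again (Section 4).
- We recover the axiom-free version of the theorem for assignments (Section 5).
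- We discuss the origins of the ingredients and the limits of the result (Sections 6 and 7).

No earlier result about OL is used.

## 2 Overview

A program is a matrix $[\![C]\!]$ indexed by states, and a weighted collection of states is a row vector $m$. Running the program produces $m[\![C]\!]$. A loop is the least solution of an equation $X=AX+B$, which we can solve directly as $\sum_n A^nB$. Each rule of OL then expresses either a fact about sets or a matrix identity.

Strongest postconditions are awkward because combining the postconditions of two branches can pair up outputs that came from different inputs. With a single input $m$, no such mismatch is possible, and the rules carry singletons to singletons. They therefore derive $\langle\{m\}\rangle\,C\,\langle\{m'\}\rangle$ for some $m'$. We need not work out what $m'$ is, since soundness forces $m'=m[\![C]\!]$. A union over the inputs finishes the proof.

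## 3 Weighted Program Semantics

The definitions in this section are those of Zilberstein [2025], in matrix notation.

### 3.1 Algebraic Preliminaries

**Definition 3.1 (Weights).** Fix a naturally ordered, Scott continuous partial semiring $\langle U,+,\cdot,0,1\rangle$ with a top element. This means:

1. $\langle U,\cdot,1\rangle$ is a monoid in which $0$ is absorbing. $\langle U,+,0\rangle$ is a partial commutative monoid, so reordering or rebracketing a finite sum changes neither its existence nor its value.
2. If $v+w$ exists, then $u(v+w)=uv+uw$ and $(v+w)u=vu+wu$.
3. The relation $u\le v \iff \exists w.\ u+w=v$ is a partial order with directed suprema and a greatest element $\top$.
4. Both operations preserve directed suprema in each argument. For the partial operation, $(\sup D)+y$ exists exactly when all $x+y$ with $x\in D$ do, and is then their supremum.

A sum $\sum_{i\in I}u_i$ *exists* if all its finite subsums do, and its value is their supremum. We need only the following standard laws, proved in Appendix A.

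**Lemma 3.2 (Sum Laws).**

(a) *Regrouping.* If $I$ is the disjoint union of sets $I_k$, then $\sum_{i\in I}u_i=\sum_k\sum_{i\in I_k}u_i$, and either side exists if the other does.

(b) *Distributing.* If $\sum_i u_i$ exists, then $v\sum_i u_i=\sum_i vu_i$ and $(\sum_i u_i)v=\sum_i u_iv$.

(c) *Reweighting.* If $\sum_i u_i$ exists, then so does $\sum_i u_iv_i$, for any weights $v_i$.

### 3.2 Weighting Functions

**Definition 3.3 (Weighting Functions and Matrices).** $\mathcal W(Y)$ is the set of maps $m\colon Y\to U$ whose support $\operatorname{supp}(m)=\{y: m(y)\ne0\}$ is countable and whose mass $|m|=\sum_y m(y)$ exists. An $X\times Y$ *matrix* is a map $f\colon X\to\mathcal W(Y)$, with rows $f(x)$ and entries $f(x,y)$.

A weighting function is thus a matrix with one row, and a weight is a $1\times1$ matrix. Sums, scalar multiples, and the order are entrywise. A sum of matrices *exists* if it is defined entrywise and the result is a matrix.

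By regrouping, a countable sum $\sum_i m_i$ of weighting functions exists exactly when $\sum_i|m_i|$ does. This has two consequences, the second by reweighting and $|um|=u|m|$.

- **(E1)** A countable sum of matrices exists exactly when all its finite subsums do.
- **(E2)** If a countable sum of weights $\sum_i u_i$ exists, then $\sum_i u_im_i$ exists for all $m_i\in\mathcal W(Y)$.

By (E2), matrices of matching shapes always have a product, with rows

$$
(fg)(x)=\sum_{y\in\operatorname{supp}f(x)} f(x,y)\,g(y).
$$

In monadic notation, $mg$ is the Kleisli extension $g^\dagger(m)$, and the identity matrix $I$ is the unit $\eta$.

**Lemma 3.4 (Matrix Laws).** For matrices of matching shapes and any index set,

$$
(fg)h=f(gh),\qquad
\Big(\sum_i f_i\Big)g=\sum_i f_ig,\qquad
f\sum_i g_i=\sum_i fg_i,
$$

provided that the sums on the left exist.

*Proof.* Distributing and regrouping turns the $(x,w)$ entry of both $(fg)h$ and $f(gh)$ into $\sum_{y,z}f(x,y)g(y,z)h(z,w)$. It turns the $(x,z)$ entries of the other two left sides into $\sum_i\sum_y f_i(x,y)g(y,z)$ and $\sum_i\sum_y f(x,y)g_i(y,z)$, which are the entries of the right sides. Each calculation starts from a sum that exists, so the sums it produces exist too. ∎

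### 3.3 Denotational Semantics

Fix a set $\Sigma$ of states, and write $\mathcal W=\mathcal W(\Sigma)$. Commands are given by

$$
C::=\mathsf{skip}\mid a\mid \mathsf{assume}\ e\mid C_1;C_2\mid C_1+C_2\mid C^{\langle e,e'\rangle}.
$$

Each atomic action $a$ comes with a $\Sigma\times\Sigma$ matrix $[\![a]\!]$. An expression $e$ is a constant weight or a test, that is, a Boolean combination of primitive predicates on states. Its value at $\sigma$ is $e(\sigma)\in U$, with tests taking the values $0$ and $1$. Let $D_e$ be the diagonal matrix with entries $e(\sigma)$. Then

$$
\begin{aligned}
[\![\mathsf{skip}]\!]&=I, &
[\![C_1;C_2]\!]&=[\![C_1]\!]\,[\![C_2]\!],\\
[\![\mathsf{assume}\ e]\!]&=D_e, &
[\![C_1+C_2]\!]&=[\![C_1]\!]+[\![C_2]\!].
\end{aligned}
$$

The loop $C^{\langle e,e'\rangle}$ denotes the least matrix $X$ such that

$$
X=AX+B,\qquad\text{where } A=[\![\mathsf{assume}\ e;C]\!]\text{ and } B=[\![\mathsf{assume}\ e']\!].
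$$

Row $\sigma$ of $AX+B$ is $e(\sigma)\cdot X^\dagger([\![C]\!](\sigma))+e'(\sigma)\cdot\eta(\sigma)$, so this is the least fixed point in the original definition.

**Lemma 3.5 (Loops).** The equation $X=AX+B$ has a solution if and only if $S=\sum_{n\ge0}A^nB$ exists. In that case $S$ is the least solution.

*Proof.* If $S$ exists, then $AS+B=\sum_{n\ge1}A^nB+B=S$. Conversely, let $X$ be a solution. Substituting the equation into itself gives, for every $n$,

$$
X=A^nX+\sum_{k<n}A^kB .
$$

So all finite subsums of $S$ exist and lie below $X$. Hence $S$ exists by (E1), and $S\le X$. ∎

### 3.4 Total Programs

A command is *well-formed* if the clauses above define a matrix for it and for each of its subcommands. From Section 4 on, all commands are well-formed.

This class includes the programs admitted by Zilberstein [2025]. Call $e$ and $e'$ *compatible* if $e(\sigma)+e'(\sigma)$ exists for all $\sigma$. Examples are $b,\neg b$ for a test $b$, and $p,1-p$ for a probability $p$.

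**Lemma 3.6 (Totality).** If $+$ is total, every command is well-formed. In general, a command is well-formed if its choices all have the form $(\mathsf{assume}\ e;C_1)+(\mathsf{assume}\ e';C_2)$, and the pair $e,e'$ is compatible in every choice and loop.

*Proof.* If $+$ is total, all countable sums exist, and Lemma 3.5 covers loops. Otherwise, use induction on the command. For compatible $e,e'$, (E2) shows row by row that $D_ef+D_{e'}g$ exists for all matrices $f,g$. This settles choices. For a loop, it shows that $X\mapsto AX+B$ is total. The iterates of this map from $0$ are the partial sums of $\sum_nA^nB$, so (E1) and Lemma 3.5 apply. ∎

## 4 Outcome Logic

### 4.1 Outcome Assertions and Triples

An *assertion* is any subset of $\mathcal W$. Conjunction, disjunction, and existential quantification are intersection, union, and indexed union. Scaling and outcome conjunction are

$$
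u\odot\varphi=\{um: m\in\varphi\},\qquad
\varphi\odot u=\{mu: m\in\varphi\},
$$

$$
\bigoplus_{t\in T}\varphi_t=\Big\{\sum_{t\in T}m_t \;:\; m_t\in\varphi_t\text{ for all }t,\text{ and the sum exists}\Big\}.
$$

The binary case is written $\varphi_1\oplus\varphi_2$. We write $\varphi\vDash e=u$ if $e(\sigma)=u$ for all $m\in\varphi$ and $\sigma\in\operatorname{supp}(m)$. A family $(\psi_n)_{n\in\mathbb N}$ *converges* to $\psi_\infty$ if $\bigoplus_n\psi_n\subseteq\psi_\infty$.

**Definition 4.1 (Validity).** $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$ holds if $m[\![C]\!]\in\psi$ for every $m\in\varphi$.

### 4.2 Inference Rules

Let $\Omega$ be the set of valid triples about atomic actions. We write $\Omega\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle$ if the triple has a well-founded derivation from $\Omega$ by the following rules.

| Rule | Premises | Conclusion |
|---|---|---|
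| Skip | none | $\langle\varphi\rangle\,\mathsf{skip}\,\langle\varphi\rangle$ |
| Seq | $\langle\varphi\rangle C_1\langle\vartheta\rangle$ and $\langle\vartheta\rangle C_2\langle\psi\rangle$ | $\langle\varphi\rangle\,C_1;C_2\,\langle\psi\rangle$ |
| Plus | $\langle\varphi\rangle C_i\langle\psi_i\rangle$ for $i=1,2$ | $\langle\varphi\rangle\,C_1+C_2\,\langle\psi_1\oplus\psi_2\rangle$ |
| Assume | $\varphi\vDash e=u$ | $\langle\varphi\rangle\,\mathsf{assume}\ e\,\langle\varphi\odot u\rangle$ |
| Iter | $\langle\varphi_n\rangle\,\mathsf{assume}\ e;C\,\langle\varphi_{n+1}\rangle$ and $\langle\varphi_n\rangle\,\mathsf{assume}\ e'\,\langle\psi_n\rangle$ for all $n$, and $(\psi_n)$ converges to $\psi_\infty$ | $\langle\varphi_0\rangle\,C^{\langle e,e'\rangle}\,\langle\psi_\infty\rangle$ |
| Scale | $\langle\varphi\rangle C\langle\psi\rangle$ | $\langle u\odot\varphi\rangle C\langle u\odot\psi\rangle$ |
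| Choice | $\langle\varphi_t\rangle C\langle\psi_t\rangle$ for all $t\in T$ | $\langle\bigoplus_t\varphi_t\rangle C\langle\bigoplus_t\psi_t\rangle$ |
| False | none | $\langle\emptyset\rangle C\langle\psi\rangle$ |
| True | none | $\langle\varphi\rangle C\langle\mathcal W\rangle$ |
| Disj | $\langle\varphi_i\rangle C\langle\psi_i\rangle$ for $i=1,2$ | $\langle\varphi_1\cup\varphi_2\rangle C\langle\psi_1\cup\psi_2\rangle$ |
| Conj | $\langle\varphi_i\rangle C\langle\psi_i\rangle$ for $i=1,2$ | $\langle\varphi_1\cap\varphi_2\rangle C\langle\psi_1\cap\psi_2\rangle$ |
| Exists | $\langle\varphi_t\rangle C\langle\psi_t\rangle$ for all $t\in T$ | $\langle\bigcup_t\varphi_t\rangle C\langle\bigcup_t\psi_t\rangle$ |
| Consequence | $\varphi'\subseteq\varphi$, $\langle\varphi\rangle C\langle\psi\rangle$, and $\psi\subseteq\psi'$ | $\langle\varphi'\rangle C\langle\psi'\rangle$ |

### 4.3 Soundness and Relative Completeness

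**Theorem 4.2 (Soundness).** If $\Omega\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle$, then $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$.

*Proof.* We use induction on the derivation. The axioms are valid by definition. A triple is valid when $\varphi$ lies in the preimage of $\psi$ under $m\mapsto m[\![C]\!]$. Preimages commute with unions and intersections, which proves the last six rules of the table.

For the first seven, the definitions and Lemmas 3.4 and 3.5 give these identities:

$$
\begin{array}{ll}
\text{Skip} & m[\![\mathsf{skip}]\!]=m\\
\text{Seq} & m[\![C_1;C_2]\!]=(m[\![C_1]\!])[\![C_2]\!]\\
\text{Plus} & m[\![C_1+C_2]\!]=m[\![C_1]\!]+m[\![C_2]\!]\\
\text{Assume} & m[\![\mathsf{assume}\ e]\!]=mu\quad\text{if } e=u \text{ on }\operatorname{supp}(m)\\
\text{Iter} & m[\![C^{\langle e,e'\rangle}]\!]=\sum_n mA^nB\\
\text{Scale} & (um)[\![C]\!]=u(m[\![C]\!])\\
\text{Choice} & (\sum_t m_t)[\![C]\!]=\sum_t m_t[\![C]\!].
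\end{array}
$$

In each line, for an input satisfying the precondition, the premises place the right side in the postcondition. For Iter, if $m\in\varphi_0$, then $mA^n\in\varphi_n$ by induction on $n$. Hence $mA^nB\in\psi_n$, and the sum lies in $\psi_\infty$. ∎

From here on, we use the semantics of compound commands only through Theorem 4.2.

**Lemma 4.3 (Progress).** For every command $C$ and every $m\in\mathcal W$, there is an $m'\in\mathcal W$ such that $\Omega\vdash\langle\{m\}\rangle\,C\,\langle\{m'\}\rangle$.

*Proof.* It suffices to derive a postcondition with at most one element, since soundness rules out the empty one. Note that a scaled singleton is a singleton, and that an outcome conjunction of singletons has at most one element. We use induction on $C$.

- **$\mathsf{skip}$ and $a$.** Use Skip, or the axiom with postcondition $\{m[\![a]\!]\}$.
- **$C_1;C_2$.** Apply the induction hypothesis to $C_1$ and $m$, then to $C_2$ and the result, and use Seq.
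- **$C_1+C_2$.** The induction hypothesis gives postconditions $\{m_1\}$ and $\{m_2\}$. Plus gives $\{m_1\}\oplus\{m_2\}$.
- **$\mathsf{assume}\ e$.** For $u\in U$, let $m_u$ agree with $m$ where $e$ has value $u$, and be $0$ elsewhere. Then $\{m\}=\bigoplus_u\{m_u\}$ and $\{m_u\}\vDash e=u$. Assume and Choice give $\bigoplus_u(\{m_u\}\odot u)$.
- **$C^{\langle e,e'\rangle}$.** By the induction hypothesis and the cases above, the lemma holds for $\mathsf{assume}\ e;C$ and for $\mathsf{assume}\ e'$. Starting from $m_0=m$, we can therefore choose $m_{n+1}$ and $m_n'$ so that
$$
\langle\{m_n\}\rangle\,\mathsf{assume}\ e;C\,\langle\{m_{n+1}\}\rangle
\quad\text{and}\quad
\langle\{m_n\}\rangle\,\mathsf{assume}\ e'\,\langle\{m'_n\}\rangle
$$
are derivable. Iter gives $\bigoplus_n\{m_n'\}$. ∎

**Theorem 4.4 (Relative Completeness).** If $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$, then $\Omega\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle$.

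*Proof.* For each $m\in\varphi$, Lemma 4.3 gives a derivable triple $\langle\{m\}\rangle\,C\,\langle\{m'\}\rangle$. Soundness forces $m'=m[\![C]\!]$, which lies in $\psi$ by hypothesis. Exists derives $\langle\varphi\rangle\,C\,\langle\{m':m\in\varphi\}\rangle$, and Consequence weakens the postcondition to $\psi$. ∎

*Remark.* The original definition of convergence can also be read as requiring every sum $\sum_n m_n$ with $m_n\in\psi_n$ to exist. Both theorems hold under that reading. It only restricts Iter, so soundness is unaffected. In Lemma 4.3, soundness gives $m_n'=mA^nB$, whose sum exists by the Iter identity above.

## 5 Adding Variables and State

Now let states be maps $s\colon\mathsf{Var}\to\mathbb Z$, and let the actions be assignments $x:=E$. Row $s$ of $[\![x:=E]\!]$ is $\eta(s[x\mapsto E(s)])$, where $E(s)$ is the value of the integer expression $E$. Let $\operatorname{mod}(C)$ be the set of variables assigned in $C$. For $P\subseteq\Sigma$, define

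$$
\begin{aligned}
\varphi[E/x]&=\{m: m[\![x:=E]\!]\in\varphi\},\\
\Box P&=\{m:\operatorname{supp}(m)\subseteq P\},\\
\operatorname{free}(P)&=\{x: s[x\mapsto v]\notin P\text{ for some }s\in P,\ v\in\mathbb Z\}.
\end{aligned}
$$

We write $\vdash$ for derivability when $\Omega$ is replaced by two rules:

$$
\frac{}{\langle\varphi[E/x]\rangle\,x:=E\,\langle\varphi\rangle}\ \text{Assign}
\qquad
\frac{\langle\varphi\rangle\,C\,\langle\psi\rangle\qquad \operatorname{free}(P)\cap\operatorname{mod}(C)=\emptyset}
{\langle\varphi\cap\Box P\rangle\,C\,\langle\psi\cap\Box P\rangle}\ \text{Constancy}
$$

**Theorem 5.1 (Soundness and Completeness).** $\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle$ if and only if $\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle$.

*Proof.* The triple $\langle\varphi\rangle\,x:=E\,\langle\psi\rangle$ is valid exactly when $\varphi\subseteq\psi[E/x]$. So Assign is sound, and Assign with Consequence derives all of $\Omega$. Completeness follows from Theorem 4.4.

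It remains to add Constancy to the induction in Theorem 4.2. Call a matrix $f$ *$P$-closed* if $f(s,t)=0$ whenever $s\in P$ and $t\notin P$. Diagonal matrices are $P$-closed, and so is $[\![x:=E]\!]$ for $x\notin\operatorname{free}(P)$. Sums and products preserve the property. By Lemma 3.5 and the side condition, $[\![C]\!]$ is built from such matrices by sums and products. Hence $m\in\Box P$ implies $m[\![C]\!]\in\Box P$, as required. ∎

## 6 Related Work

**Outcome Logic.** OL originates with Zilberstein, Dreyer, and Silva [2023], and its weighted semantics is close to that of Batz et al. [2022]. The proof system and Theorems 4.2, 4.4, and 5.1 are due to Zilberstein [2025, §§4.4, 5]. We keep from that work the use of $\top$ to justify reweighting and the splitting of a weighting function by the value of a test. Our rule-by-rule soundness check is also essentially his.

Two parts differ. For loops, he proves that sums of functions, Kleisli extension, and the loop functional are Scott continuous, applies Kleene's theorem, and then proves two unrolling lemmas. Lemma 3.5 replaces this chain, and continuity enters only in the sum laws for weights. For completeness, he calculates each strongest postcondition, introducing singletons and Exists separately for choices, tests, and loops. Lemma 4.3 needs none of those calculations, and our derivations use Exists and Consequence once each, at the root. Total Outcome Logic [Li, Zilberstein, and Silva 2024] also proves completeness through strongest postconditions.

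**Singleton Assertions and Hyperproperties.** Fixing one input and then quantifying over it is not new. Dardinier and Müller [2024] do this for Hyper Hoare Logic, which corresponds to Boolean weights, and show that its existential rule is necessary. An older relative is the most general triple of Gorelick [1975]. Cousot and Wang [2025] obtain complete hyperlogics by calculation from an algebraic semantics. Baldan et al. [2026] use a join rule over a lattice basis in the role of Exists. Those two frameworks have different rules from OL.

Our contribution here is to separate the existence of a singleton postcondition from its correctness, and to obtain the latter from soundness. The division resembles progress and preservation for type systems [Wright and Felleisen 1994], from which Lemma 4.3 takes its name.

**Linear Equations over Semirings.** Solving $X=AX+B$ by $\sum_nA^nB$ is classical. See Arden [1961] for languages, Kuich [2011] for continuous semirings and their sum laws, and Manes and Arbib [1986] for iteration with partial addition. We claim no novelty for this formula. Its role here is to make the domain theory of program denotations unnecessary.

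## 7 Conclusion and Limitations

OL is sound because programs multiply like matrices. It is complete because sound rules that preserve singletons must compute the right output. The argument covers all the weights and programs of the original theorem.

As in that theorem, assertions are arbitrary sets, inclusions between them are given by an oracle, and derivations may branch infinitely. We do not address completeness for a syntactic assertion language. Dardinier, Martinček, and Müller [2026] obtain such a result for a relational logic of nondeterministic programs.

## Appendix A: The Sum Laws

Zilberstein [2025] quotes laws (a) and (b) from Kuich [2011]. We include a proof because addition is partial.

*Proof of Lemma 3.2.* If $u\le v$ and $v+w$ exists, then writing $v=u+u'$ shows that $u+w$ exists and is at most $v+w$. Thus lowering the terms of a sum preserves its existence. Multiplication is monotone by distributivity.

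(a) If either side exists, then so does every inner sum $s_k=\sum_{i\in I_k}u_i$. Let $L$ be a finite set of indices $k$. Apply continuity of $+$ to one summand at a time. It shows that $\sum_{k\in L}s_k$ exists exactly when all finite subsums over $\bigcup_{k\in L}I_k$ do, and that it is then their supremum. Every finite subset of $I$ lies in such a union, so taking the supremum over $L$ proves the claim.

(b) The equations hold for finite sums, and pass to suprema by continuity of multiplication.

(c) We have $u_iv_i\le u_i\top$, and $\sum_i u_i\top$ exists by (b). ∎
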